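\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NE}{\overline{\textup{NE}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Regular foliations on weak Fano manifolds without bend-and-break}
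\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37F75}

\begin{abstract}
We give a short proof of Druel's theorem that every regular foliation on a
complex weak Fano manifold comes from a smooth fibration. The Riemann--Roch
formula on a curve takes the place of the deformation theory of rational
curves along the foliation.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The subject of this note is one of the known cases of a conjecture recorded
in \cite{druel}.

\begin{conj}[F. Touzet]
The leaves of a regular foliation on a rationally connected complex projective
manifold are algebraic.
\end{conj}

The conjecture holds for surfaces (\cite{brunella}) and for rational
homogeneous spaces (\cite{ghys}, \cite{lobianco_pereira}), and there are
partial results for threefolds (\cite{figueredo}). Druel established it for
\emph{weak Fano} manifolds, that is, for projective manifolds whose
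anticanonical class is nef and big. We give a simpler proof of his result.

\begin{thm}[\cite{druel}]\label{thm:main}
For every regular foliation $\sF$ on a complex weak Fano manifold $X$, there is
a smooth morphism $X\to Y$ onto a projective manifold whose fibers are the
leaves of $\sF$.
\end{thm}

We keep the outline of Druel's proof, which is the only earlier one we know of.
One shows that $\sL=\det(T_X/\sF)$ is nef, then that the general fibers of the
morphism defined by $\sL$ are leaves, and finally that the leaves form a smooth
family. The short middle step is essentially his. The other two are done
differently.

Most of the work in \cite{druel} goes into the first step. It uses Miyaoka's
theory of deformations along a foliation (\cite{miyaoka}), an algebraicity
property of these deformations due to Loray, Pereira and Touzet (\cite{lpt}),
a foliated bend-and-break lemma, and a descent on the degrees of rational
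curves. All of this is replaced by the following statement, whose closest
predecessor is \cite[Corollary 3.9]{druel}.

\begin{prop}\label{prop:key}
Let $\sF$ be a regular foliation on a complex projective manifold $X$, and put
$\sL=\det(T_X/\sF)$. Let $E$ be a fiber of a morphism from $X$ to a projective
variety. If $\sL^{-1}$ is ample on $E$, then $K_\sF\cdot C\ge 0$ for every
curve $C\subset E$.
\end{prop}

The proof consists of two elementary observations. If $K_\sF\cdot C<0$, then
Riemann--Roch, applied to the bundles of jets along the leaves, shows that $E$
contains a small disc tangent to $\sF$ (Lemma \ref{lemma:jets}). By Bott's
vanishing argument, $\sL^{-1}$ cannot be ample on the Zariski closure of such a
disc (Lemma \ref{lemma:bott}). No curve is deformed, and we never need the disc
to lie on an algebraic curve.

The last step rests in \cite{druel} on the finiteness of holonomy, on Reeb
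stability, and on the simple connectedness of weak Fano manifolds
(\cite{zhang}). Here we only use that a general leaf $F$ has $\chi(\sO_F)=1$.
The multiplicity of a limit of general leaves divides this number, so the
leaves cannot degenerate (Lemma \ref{lemma:smooth}). The only facts about weak
Fano manifolds that we need are the Kawamata--Viehweg, cone and base-point-free
theorems, in the form recalled in \ref{say:standard}.

\section{Recollection: Regular foliations}

We fix the notation, and prove the version of Bott's theorem that we need.

\subsection{Foliated charts}

\begin{defn}
A \emph{regular foliation} on a complex manifold $X$ is an involutive
holomorphic subbundle $\sF\subseteq T_X$. Throughout, $r$ is its rank,
$\sN=T_X/\sF$ is its normal bundle, $q=\dim X-r$, and $\sL=\det(\sN)$. We write
$K_\sF$ for the class of $\det(\sF^*)$. In additive notation,
\begin{equation}\label{eq:canonical}
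K_\sF=K_X+\sL.
\end{equation}
\end{defn}

Theorem \ref{thm:main} and Proposition \ref{prop:key} are obvious when $r=0$ or
$q=0$, so we assume from now on that $r,q\ge 1$.

\begin{say}\label{say:charts}
By the Frobenius theorem, $X$ is covered by \emph{foliated charts}. These are
polydiscs $\DD^r\times\DD^q$, with coordinates $(z,w)$, on which $\sF$ is
tangent to the \emph{plaques} $\DD^r\times\{w\}$. The \emph{leaves} are the
maximal connected immersed submanifolds with tangent bundle $\sF$.

The $q$-th exterior power of the projection $T_X\to\sN$ is a twisted form
$\omega\in H^0(X,\Omega_X^q\otimes\sL)$, which reads
$dw_1\wedge\cdots\wedge dw_q$ in a foliated chart. A tangent vector lies in
$\sF$ if and only if its contraction with $\omega$ is zero.
\end{say}

\subsection{Bott vanishing on subvarieties}

The next proof is Bott's argument (\cite{bott}), carried out on a subvariety.

\begin{lemma}\label{lemma:bott}
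Let $\sF$ be a regular foliation on a complex projective manifold $X$, and let
$V\subseteq X$ be an irreducible closed subvariety of dimension $d\ge 1$.
Assume that $T_xV\to\sN_x$ fails to be injective for a Zariski dense set of
smooth points $x\in V$. Then $\sL^d\cdot V=0$. In particular, this equality
holds whenever $d>q$.
\end{lemma}

\begin{proof}
Take a finite cover $(U_i)$ of $X$ by foliated charts, and a partition of unity
$(\rho_i)$ subordinate to it. The forms $dw_1\wedge\cdots\wedge dw_q$ of these
charts are local frames of $\sL^{-1}$. Their transition functions $a_{ij}$ are
the Jacobians of the changes of transverse coordinates. They are locally
functions of $w$ alone, so $d\log a_{ij}$ is a section of $\sN^*$. The forms
$\sum_j\rho_j\,d\log a_{ij}$ on $U_i$ define a connection on $\sL^{-1}$, with
curvature
$$\Theta_{|U_i}=\sum_j d\rho_j\wedge d\log a_{ij}.$$

The map $T_xV\to\sN_x$ has rank less than $d$ at every point of
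$V_{\textup{reg}}$, because this condition is Zariski closed. Hence the wedge
product of any $d$ local sections of $\sN^*$ pulls back to zero on
$V_{\textup{reg}}$, and so does $\Theta^d$. Since $\sL^d\cdot V$ is a constant
multiple of $\int_{V_{\textup{reg}}}\Theta^d$, it vanishes.
\end{proof}

\section{Jets of functions along a foliation}

This section contains the proof of Proposition \ref{prop:key}. The idea of
thickening a subvariety in the direction of the leaves comes from the
algebraicity theorems of Bost (\cite{bost}) and of Bogomolov and McQuillan
(\cite{bogomolov_mcquillan}); see also \cite[Section 3]{cms} for jet bundles
along foliations of rank one. Lemma \ref{lemma:jets} is akin to the known
bounds on the normal bundle of an exceptional curve (see
\cite[Theorem 8]{stevens}). We use none of these results.

\begin{say}[Jet bundles]\label{say:jets}
Let $\sF$ be a regular foliation on a complex manifold $X$. For $x\in X$, let
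$P_x$ be the germ at $x$ of the plaque through $x$, and let $(R_x,\fm_x)$ be
its local ring. The algebras $R_x/\fm_x^{k+1}$ are the fibers of a holomorphic
vector bundle $\sJ_k$ on $X$. Indeed, in a foliated chart the monomials
$(z-z(x))^\alpha$ with $|\alpha|\le k$ form a frame, and the changes of frame
are holomorphic in $x$ by Taylor's formula. A holomorphic function $g$ defines,
over its domain, a holomorphic endomorphism of the bundle $\sJ_k$, acting on
the fiber at $x$ as multiplication by $g_{|P_x}$.

The powers of $\fm_x$ filter $\sJ_k$ by subbundles, with graded pieces
$\textup{Sym}^j\sF^*$ for $0\le j\le k$. Therefore
\begin{equation}\label{eq:slope}
\rank\sJ_k=\binom{r+k}{r},\qquad
c_1(\sJ_k)=\sum_{j=1}^k\binom{r+j-1}{r}K_\sF=\binom{r+k}{r+1}K_\sF
=\frac{k\,\rank\sJ_k}{r+1}\,K_\sF.
\end{equation}
\end{say}

\begin{lemma}\label{lemma:jets}
Let $\sF$ be a regular foliation on a complex manifold $X$, and let
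$C\subset X$ be an irreducible compact curve with $K_\sF\cdot C<0$. Let
$g_1,\ldots,g_s$ be holomorphic functions on a neighborhood of $C$ which vanish
on $C$. Then, for every $x\in C$, the germ $P_x\cap\{g_1=\cdots=g_s=0\}$ has
positive dimension.
\end{lemma}

\begin{proof}
Suppose that this fails at $x$. Then
$\ell:=\dim_{\mathbb C}R_x/(g_1,\ldots,g_s)$ is finite. Let $f\colon B\to C$
be the normalization, and write $J_k=f^*\sJ_k$. Fix a line bundle $\sM$ on $B$
which is so negative that
$$\Hom(J_\ell,\sM)=0.$$
By Riemann--Roch and \eqref{eq:slope},
$$\chi(B,J_k^*\otimes\sM)=\rank J_k\cdot
\Big(\chi(B,\sM)-\frac{k}{r+1}\,K_\sF\cdot C\Big).$$
This is positive for large $k$, so we may fix $k>\ell$ with
$\Hom(J_k,\sM)\neq 0$.

Since the $g_i$ vanish on $C$, they act on $J_k$, and hence on
$\Hom(J_k,\sM)$, by commuting nilpotent endomorphisms. Such endomorphisms have
a nonzero common kernel. Thus there is a nonzero map $u\colon J_k\to\sM$ which
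vanishes on the image of
$$(g_1,\ldots,g_s)\colon J_k^{\oplus s}\longrightarrow J_k.$$
On the fiber at $b\in B$, the image of the latter map is an ideal $I_b$ of the
local algebra $R_{f(b)}/\fm_{f(b)}^{k+1}$. It has codimension at most $\ell$
when $f(b)=x$, and therefore also when $b$ is general, by semicontinuity of the
rank. An ideal of codimension at most $\ell$ contains the $\ell$-th power of
the maximal ideal. So $u$ vanishes on the subbundle $\ker(J_k\to J_\ell)$ at a
general point of $B$, and hence everywhere. It follows that $u$ comes from a
nonzero map $J_\ell\to\sM$, contrary to the choice of $\sM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $E=\psi^{-1}(t)$ for a morphism $\psi\colon X\to Z$. Pulling back
generators of the maximal ideal of $t$, we obtain functions $g_1,\ldots,g_s$
which cut out $E$ in a neighborhood of $E$. Suppose that $K_\sF\cdot C<0$ for
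some irreducible curve $C\subset E$. By Lemma \ref{lemma:jets}, $E$ meets a
plaque in an analytic set of positive dimension. Hence $E$ contains an embedded
holomorphic disc $D$ tangent to $\sF$.

Let $V\subseteq E$ be the Zariski closure of $D$. It has dimension $d\ge 1$,
and it is irreducible by the identity theorem. The set
$D\cap V_{\textup{reg}}$ is Zariski dense in $V$, and at each of its points
$x$ the line $T_xD$ lies in the kernel of $T_xV\to\sN_x$. Lemma
\ref{lemma:bott} gives $\sL^d\cdot V=0$. This is impossible, as $\sL^{-1}$ is
ample on $V$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first state the standard results that enter the proof.

\begin{say}\label{say:standard}
Let $X$ be a weak Fano manifold. By Kodaira's lemma, $-K_X\sim_{\mathbb Q}A+G$
with $A$ ample and $G$ effective. For small rational $\varepsilon>0$, the pair
$(X,\varepsilon G)$ is klt and $-(K_X+\varepsilon G)$ is ample. The following
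statements hold.
\begin{enumerate}
\item (Kawamata--Viehweg vanishing, \cite[Theorem 2.64]{kollar_mori}.) We have
$H^i(X,\sO_X)=0$ for $i>0$. Thus $\chi(\sO_X)=1$ and, by Hodge symmetry,
$H^0(X,\Omega_X^i)=0$ for $i>0$.
\item (Cone theorem, \cite[Theorem 3.7]{kollar_mori}.) The cone $\NE(X)$ is
generated by finitely many extremal rays. Each of them is spanned by the class
of a curve, and there is a morphism from $X$ to a projective variety which
contracts exactly the curves whose class lies on that ray.
\item (Base-point-free theorem, \cite[Theorem 3.3]{kollar_mori}.) All
sufficiently high powers of a nef line bundle on $X$ are globally generated.
Consequently, a nef line bundle is the pull-back of an ample line bundle by a
morphism with connected fibers onto a normal projective variety.
\end{enumerate}
\end{say}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that $\sL$ is nef. If not, \ref{say:standard}(2) provides a curve $C$
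which spans an extremal ray and satisfies $\sL\cdot C<0$. Consider the
contraction of this ray, and let $E$ be the fiber containing $C$. All curves in
$E$ are numerically proportional to $C$ in $X$. So $\sL^{-1}_{|E}$ is
numerically a positive multiple of an ample class, and is therefore ample.
Proposition \ref{prop:key} yields $K_\sF\cdot C\ge 0$. But $-K_X$ is nef, and
\eqref{eq:canonical} gives $K_\sF\cdot C=K_X\cdot C+\sL\cdot C<0$. The claim
follows.

By \ref{say:standard}(3), $\sL$ is the pull-back of an ample line bundle by a
surjective morphism $\phi\colon X\to W$ with connected fibers. We check that a
general fiber $F$ of $\phi$ is a leaf, arguing as in
\cite[Lemma 2.4 and Section 4]{druel}. Set $d=\dim W$. If $V\subseteq X$ is a
subvariety of dimension $d$ which dominates $W$, then $\sL^d\cdot V>0$. Hence
$d\le q$ by Lemma \ref{lemma:bott}, that is, $\dim F\ge r$.

The line bundle $\sL_{|F}$ and the conormal bundle $\sN^*_{F/X}$ are trivial.
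Moreover $F$ is weak Fano, because it is general and $K_F=(K_X)_{|F}$. The
quotient of $(\Omega_X^q)_{|F}$ by $\wedge^q\sN^*_{F/X}$ has a filtration with
graded pieces
$$\wedge^{q-i}\sN^*_{F/X}\otimes\Omega^i_F,\qquad 1\le i\le q,$$
and these have no nonzero sections by \ref{say:standard}(1). Along $F$, the
form $\omega$ of \ref{say:charts} is therefore a section of
$\wedge^q\sN^*_{F/X}$. Its contraction with any vector tangent to $F$ vanishes,
so $T_F\subseteq\sF_{|F}$. As $\dim F\ge r$, the compact connected manifold $F$
is a leaf.

Finally, $\chi(\sO_F)=1$ by \ref{say:standard}(1), and the theorem follows from
Lemma \ref{lemma:smooth} below.
\end{proof}

For rationally connected leaves, the conclusion of the next lemma is
\cite[Corollary 2.11]{hoering}. Our proof uses the classical remark that the
characteristic numbers of a compact leaf depend only on its homology class
(compare \cite{ems}).

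\begin{lemma}\label{lemma:smooth}
Let $\sF$ be a regular foliation on a complex projective manifold $X$. Assume
that there is a surjective morphism $\phi\colon X\to W$ whose general fiber $F$
is a leaf of $\sF$ with $\chi(\sO_F)=1$. Then the leaves of $\sF$ are the
fibers of a smooth morphism $X\to Y$ onto a projective manifold.
\end{lemma}

\begin{proof}
The general fibers of $\phi$ define a rational map from $W$ to the Hilbert
scheme of $X$. Let $Y$ be the closure of its image, with the reduced structure.
This is a projective variety. Let $U\subseteq Y\times X$ be the universal
family. It is flat over $Y$, and its fibers over a dense open set
$Y^\circ\subseteq Y$ are leaves. Fix $y\in Y$. As a flat limit of general
fibers of $\phi$, the subscheme $U_y\subseteq X$ is connected, it has the same
Hilbert polynomial as $F$, and its fundamental $r$-cycle is homologous to $F$.

We first show that $\Lambda:=(U_y)_{\textup{red}}$ is a leaf. Let
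$x\in\Lambda$. By flatness, the part of $U$ lying over $Y^\circ$ is dense, so
$(y,x)$ is a limit of points $(y_n,x_n)\in U$ with $y_n\in Y^\circ$. In a
foliated chart around $x$, the plaque through $x_n$ lies in $U_{y_n}$. Since
$U$ is closed, the plaque through $x$ lies in $\Lambda$. Thus, in every
foliated chart, $\Lambda=\DD^r\times T$ for an analytic set $T\subseteq\DD^q$.
This set is discrete because $\dim\Lambda=r$. Being compact and connected,
$\Lambda$ is a leaf.

Next we show that $U_y=\Lambda$ as schemes. Let $m$ be the multiplicity of
$U_y$ along $\Lambda$, so that $[F]=m[\Lambda]$ in homology, and let $H$ be an
ample divisor on $X$. The tangent bundles of $F$ and of $\Lambda$ are both
restrictions of $\sF$. For every integer $k$, the Hirzebruch--Riemann--Roch
formula gives
$$\chi\big(\sO_F(kH)\big)=\int_F e^{kH}\,\textup{td}(\sF)
=m\int_\Lambda e^{kH}\,\textup{td}(\sF)=m\,\chi\big(\sO_\Lambda(kH)\big).$$
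Taking $k=0$, we get $1=m\,\chi(\sO_\Lambda)$, whence $m=1$. The same identity
now says that $U_y$ and its closed subscheme $\Lambda$ have the same Hilbert
polynomial. They are therefore equal.

So the flat morphism $U\to Y$ is smooth with connected fibers, and in
particular $U$ is a variety. The projection $U\to X$ is surjective, because it
is proper and dominant. It is injective, because distinct points of $Y$
correspond to distinct leaves, which are disjoint. Since $X$ is smooth,
Zariski's main theorem shows that $U\to X$ is an isomorphism. We obtain a
smooth surjective morphism $X\cong U\to Y$ whose fibers are the leaves, and $Y$
is smooth because $X$ is.
\end{proof}

\begin{rem}
The variety $W$ defined by $\sL$ need not be the space of leaves $Y$, although
the two are identified in Section 4 of the arXiv version of \cite{druel}. For
example, let $\sF$ be given by the projection of
$X=\mathbb{F}_2\times\mathbb{P}^1$ to the Hirzebruch surface $\mathbb{F}_2$.
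Then $Y=\mathbb{F}_2$ and $\sL$ is the pull-back of $-K_{\mathbb{F}_2}$, so $W$
is a quadric cone.
\end{rem}

The statements in \ref{say:standard} remain true if $X$ is only of Fano type,
meaning that $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$, and this
property passes to general fibers. Thus Theorem \ref{thm:main} would extend to
such manifolds if the answer to the following question were positive.

\begin{question}
Is $\det(T_X/\sF)$ nef for every regular foliation $\sF$ on a complex
projective manifold $X$ of Fano type?
\end{question}

\end{document}
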